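\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{facs}[theo]{Facts}
\theoremstyle{remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\kb}{{\overline{k}}}
\renewcommand{\labelenumi}{\textup{\roman{enumi})}}

\title[On conics and Brauer groups of del Pezzo surfaces]
{On conics and the algebraic Brauer group of\\ affine degree four del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
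Jahnel and Schindler proved that, for the complement of a geometrically irreducible hyperplane section in a degree four del Pezzo surface over a number field, the algebraic part of the Brauer group is one of eight groups. Their proof is a machine computation for 197 Galois operations. We give a short proof by hand, whose main point is that the number of pencils of conics, ten, is not divisible by four. The argument also leads to a closed formula for the group. Explicit equations show that all eight groups occur over every number field.
\end{abstract}

\maketitle

\section{Introduction}

A system of polynomial equations may be soluble in $\mathbb{R}$ and in every $\Z_p$ without being soluble in $\Z$. As J.-L.\ Colliot-Th\'el\`ene and F.~Xu \cite{CX} showed, the obstruction that Yu.\,I.~Manin \cite{Ma} devised for rational points accounts for many such failures. In order to apply it to a variety $U$ over a number field $k$, one has to know the Brauer group of $U$, and first of all its algebraic part
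$$\Br_1(U)/\Br_0(U) = \ker\big(\Br(U) \to \Br(U_\kb)\big) \big/ \im\big(\Br(k) \to \Br(U)\big)\,.$$

\noindent
{\em Affine del Pezzo surfaces of degree four.}\smallskip

\noindent
Let $U$ be obtained from a degree four del Pezzo surface $X \subset \Pb^4_k$ by removing a geometrically irreducible hyperplane section. J.~Jahnel and D.~Schindler \cite[Theorem~4.8]{JS1} found that $\Br_1(U)/\Br_0(U)$ is then one of
\begin{equation}
\label{list}
(\Z/2\Z)^e \quad (0 \leq e \leq 4)\,, \qquad (\Z/2\Z)^e \times \Z/4\Z \quad (0 \leq e \leq 2)\,,
\end{equation}
and determined it for several large Galois groups. They computed, in {\tt magma}, a cohomology group for each of the 197 conjugacy classes of subgroups of the Weyl group $W(D_5)$. M.~Bright and J.~Lyczak \cite{BL} confirmed the list, again by machine, and treated other degrees.

In a second article \cite[\S3]{JS2}, Jahnel and Schindler study the individual classes. Using the sublattice of index two spanned by the conics, they prove by hand that every class is killed by $4$ and that all of the $2$-torsion comes from this sublattice. Moreover, they distinguish two types of generators for the $2$-torsion and two types of classes of order four. The list \eqref{list} is quoted there as an outcome of computation.\medskip

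\noindent
{\em Our results.}\smallskip

\noindent
We prove all parts of \cite[Theorem~4.8]{JS1} without classifying subgroups or cohomology classes, see Theorem~\ref{main}. The idea is this. A Brauer class determines a quadratic character of the Galois group. The classes with trivial character are read off from the orbits on the ten pencils of conics. All the characters vanish on the stabilisers of the pencils, so the index of their common kernel divides the length of every orbit. This index is thus a power of $2$ dividing $10$, and there is at most one nontrivial character.

A few more lines give the group exactly (Theorem~\ref{formula}). In particular, a class of order four exists if and only if the fields of definition of the ten pencils contain a common quadratic extension of $k$.

The coordinates provided by the conics are those of \cite{KST}, \cite{VAV}, and \cite{JS2}. The character attached to a class is its image under the last arrow of the long exact sequence used in \cite[\S3]{JS2}, and no novelty is claimed for the statements on $2$-torsion. What we add is the divisibility argument, together with the criterion and the formula resulting from it. For the proper surface $X$, a formula in a similar spirit is due to O.~Wittenberg \cite[Th\'eor\`eme~3.37]{Wi}. Transcendental classes, which \cite{JS1} treats as well, are not considered here.

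Section~\ref{sec_pic} recalls the classical geometry. Section~\ref{sec_br} contains the proof of the theorem, and Section~\ref{sec_formula} the closed formula. Examples are given in Section~\ref{sec_ex}.

\section{The ten pencils of conics and the Picard group}
\label{sec_pic}

Throughout, $k$ is a number field and $X \subset \Pb^4_k$ is a del Pezzo surface of degree four, i.e.\ a non-singular complete intersection of two quadrics. We fix a $k$-rational hyperplane $H$ for which $H \cap X$ is geometrically irreducible, and write $U := X \setminus H$. The hyperplane class is denoted by $h \in \Pic(X_\kb)$.

\begin{facs}[Conics and the blown-up model]
\label{facts}
\leavevmode
\begin{enumerate}
\item
Five of the quadrics containing $X_\kb$ are degenerate, and these have rank $4$. The two families of planes on the $i$-th one cut out two pencils of conics on $X_\kb$, whose classes $C_i$ and $C'_i$ satisfy $C_i + C'_i = h$.
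\item
The surface $X_\kb$ is a blow-up of $\Pb^2$ in five points. Its Picard group is generated by the 16 lines, and has a basis $L, E_1, \ldots, E_5$ such that $h = 3L - \sum_i E_i$ and, for a suitable labelling, $C_i = L - E_i$.
\end{enumerate}
\end{facs}

\begin{proof}
See \cite[\S\S24--26]{Ma} for the blow-up and the lines, and \cite[\S\S2.1--2.3]{VAV} for the quadrics and the conics.
\end{proof}

Let $e_1, \ldots, e_5$ be the standard basis of $V := \Q^5$ and put
$$\Omega := \{\pm e_1, \ldots, \pm e_5\}\,, \qquad P := \Z^5 + \Z \cdot (\tfrac12, \ldots, \tfrac12)\,.$$
The group $W(D_5) = T \rtimes S_5$, of order $1920$, operates on both. Here, $S_5$ permutes the coordinates and $T \cong (\Z/2\Z)^4$ changes an even number of signs.

\begin{lem}
\label{pic}
There is an isomorphism $\Pic(U_\kb) \cong P$ sending $C_i$ to $e_i$ and $C'_i$ to $-e_i$. The Galois group operates on $P$ via a subgroup $G \subseteq W(D_5)$, and $G$ is the quotient that operates faithfully on the 16 lines.
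\end{lem}

\begin{proof}
In the basis $L, C_1, \ldots, C_5$, one has $h = \sum_i C_i - 2L$. Thus, $h$ is primitive and the irreducible divisor $(H \cap X)_\kb$ is reduced. Consequently, $\Pic(U_\kb) = \Pic(X_\kb)/\Z h$, which is identified with $P$ by $C_i \mapsto e_i$ and $L \mapsto \frac12 \sum_i e_i$.

A Galois automorphism fixes $h$ and permutes the ten pencils, so it acts on $P$ as a signed permutation. If it changes $m$ signs then, modulo $2\Pic(X_\kb)$, it adds $mh$ to $\sum_i C_i$. But $\sum_i C_i \equiv h \not\equiv 0$ is invariant, whence $m$ is even. Finally, the lines as well as the conics span $\Pic(X_\kb) \otimes \Q$, so the two permutation representations have the same kernel.
\end{proof}

\section{The algebraic Brauer group}
\label{sec_br}

\subsubsection*{Generalities}\leavevmode

\begin{lem}
\label{HS}
One has $\Br_1(U)/\Br_0(U) \cong H^1(G,P)$.
\end{lem}

\begin{proof}
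The divisor of a unit on $U_\kb$ is a multiple of $H \cap X$ of degree zero. Hence, all units are constant, and the Hochschild--Serre spectral sequence gives the exact sequence
$$\Br(k) \longrightarrow \Br_1(U) \longrightarrow H^1(k, P) \longrightarrow H^3(k, \kb^*)\,.$$
The last group vanishes for every number field \cite[\S11.4]{Ta}. Furthermore, inflation identifies $H^1(G,P)$ with $H^1(k,P)$, since a profinite group has no non-zero continuous homomorphism to $P$.
\end{proof}

\subsubsection*{Cohomology classes as functions on the ten pencils}\leavevmode\medskip

\noindent
Let $G \subseteq W(D_5)$ be any subgroup. We view $x \in V$ as an odd function $\Omega \to \Q$, with $x(e_i)$ the $i$-th coordinate. Then $P$ consists precisely of those odd functions that are constant modulo $\Z$, the constant being necessarily $0$ or $\frac12$.

As $G$ is finite, $H^1(G,V) = 0$, and therefore
$$H^1(G,P) = \{x \in V \mid gx - x \in P \text{ for all } g \in G\} \,/\, (P + V^G)\,.$$
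The condition on $x$ says that, for each $g \in G$, there is some $\chi_x(g) \in \frac12\Z/\Z$ with
\begin{equation}
\label{key}
x(g\omega) - x(\omega) \equiv \chi_x(g) \pmod \Z \qquad \text{for all } \omega \in \Omega\,.
\end{equation}
Applying \eqref{key} twice shows that $\chi_x$ is a character. It vanishes for $x \in P + V^G$, so that we obtain a homomorphism
$$c\colon H^1(G,P) \longrightarrow \Hom(G, \tfrac12\Z/\Z)\,, \qquad x \mapsto \chi_x\,.$$
Call a $G$-orbit $O \subseteq \Omega$ {\em symmetric} if $O = -O$, and let $r \leq 5$ be the number of symmetric orbits.

\begin{prop}
\label{core}
\leavevmode
\begin{enumerate}
\item
The kernel of $c$ is isomorphic to $(\Z/2\Z)^{\max(r-1,0)}$.
\item
The image of $c$ has at most two elements.
\item
If $r = 5$ or $T \subseteq G$ then $c = 0$.
\end{enumerate}
\end{prop}

\begin{proof}
i) One has $\chi_x = 0$ if and only if $x$ is constant modulo $\Z$ on each orbit. On a symmetric orbit, the constant is $0$ or $\frac12$, and these $r$ constants may be prescribed at will. They all vanish for $x \in V^G$, and all agree for $x \in P$.

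Conversely, suppose that they all equal $a \in \{0, \frac12\}$, taking $a = 0$ if $r = 0$. On a pair of orbits $O \neq -O$, an invariant function may take arbitrary opposite values. After adding a suitable one, we have $x \equiv a$ on the whole of $\Omega$, i.e.\ $x \in P$. Hence, $\ker c$ is the quotient of $(\frac12\Z/\Z)^r$ by the diagonal.\smallskip

\noindent
ii) Let $N \subseteq G$ be the common kernel of the characters $\chi_x$. Its index is a power of $2$. By \eqref{key}, every element of $G$ that fixes a point of $\Omega$ lies in $N$. Thus, $[G:N]$ divides the length of each orbit, and consequently their sum $\#\Omega = 10$. This forces $[G:N] \leq 2$.\smallskip

\noindent
iii) An element of $T$ cannot change all five signs, so it has a fixed point. If $r = 5$ then $G \subseteq T$, whence $N = G$. If $T \subseteq G$ then $G = T \rtimes S$ for some $S \subseteq S_5$. Every $s \in S$ has an odd power whose order is a power of $2$, and this fixes one of the five indices. Therefore, $N$ contains both $T$ and $S$.
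\end{proof}

\subsubsection*{The eight groups}\leavevmode

\begin{theo}[Jahnel--Schindler]
\label{main}
Let $U$ be the complement of a geometrically irreducible hyperplane section in a degree four del Pezzo surface $X$ over a number field $k$. Denote by $G \subseteq W(D_5)$ the Galois group of the 16 lines, and put $B := \Br_1(U)/\Br_0(U)$.\smallskip

\noindent
{\rm a)} The group $B$ is isomorphic to one of the eight groups in \eqref{list}.\smallskip

\noindent
{\rm b)} Moreover,
\begin{enumerate}
\item
$B = 0$ if $G$ has index $1$ or $2$,
\item
$B \cong \Z/2\Z$ if $G$ has index $5$, and
\item
$B \cong (\Z/2\Z)^2$ if $G$ has index $20$ and two of the degenerate quadrics are $k$-rational.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma~\ref{HS}, Proposition~\ref{core} applies to $B$.\smallskip

\noindent
a) If $c = 0$ then $B \cong (\Z/2\Z)^e$ with $e \leq 4$. Otherwise, $r \leq 4$ and $B$ has a subgroup of index two that is killed by $2$ and has order at most $8$. Then $\#B \leq 16$ and $\#(2B) \leq 2$, and the abelian groups with these two properties are exactly those in \eqref{list}.\smallskip

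\noindent
b) We claim that $T \subseteq G$ in each case. A subgroup of index at most two contains all squares, and $T$ is generated by the conjugates of the square of $(x_1, \ldots, x_5) \mapsto (-x_2, x_1, -x_3, x_4, x_5)$. A subgroup of index five contains a $2$-Sylow subgroup, and hence the normal $2$-subgroup $T$. In case iii), $G$ lies in a copy of $T \rtimes S_3$, and both groups have order $96$.

Thus, $G = T \rtimes S$, every orbit is symmetric, and $B \cong (\Z/2\Z)^{r-1}$, for $r$ the number of $S$-orbits on $\{1, \ldots, 5\}$. In case i), $5$ divides $\#S$, so $r = 1$. In case ii), $\#S = 24$. Then $S$ is intransitive and too large to lie in a copy of $S_3 \times S_2$, so it is a copy of $S_4$ and $r = 2$. In case iii), $r = 3$.
\end{proof}

\section{A closed formula}
\label{sec_formula}

The proof of Theorem~\ref{main} is complete at this point. To determine the group for a given surface, we need the exact image of $c$. Part ii) below is also a consequence of \cite[Corollary~3.9]{JS2}.

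\begin{lem}
\label{exact}
\leavevmode
\begin{enumerate}
\item
A character $\chi\colon G \to \frac12\Z/\Z$ lies in $\im c$ if and only if it vanishes on the stabiliser of every $\omega \in \Omega$.
\item
The kernel of $c$ is the whole $2$-torsion subgroup of $H^1(G,P)$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Necessity follows from \eqref{key}. For the converse, it is enough to construct an odd function $x\colon \Omega \to \Q/\Z$ with $x(g\omega) - x(\omega) = \chi(g)$ for all $g$ and $\omega$, and to lift its values at $e_1, \ldots, e_5$. On an orbit $G\omega_0$, put
$$x(g\omega_0) := a + \chi(g)\,,$$
which is well defined for any $a \in \Q/\Z$. If the orbit is not symmetric, take $a = 0$ and extend $x$ to the opposite orbit by oddness, noting that $\chi = -\chi$. If $-\omega_0 = s\omega_0$ for some $s \in G$, choose $a$ such that $2a = \chi(s)$. Then $x$ is odd on $G\omega_0$, because $x(g\omega_0) + x(gs\omega_0) = 2a + \chi(s) = 0$.\smallskip

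\noindent
ii) We know that $\ker c$ is killed by $2$. On the other hand, as $V^G$ is divisible, a $2$-torsion class has a representative $x$ with $2x \in P$. Given $g \in G$, let $J$ be the set of all $j$ such that $-e_j$ is among $ge_1, \ldots, ge_5$. Summing \eqref{key} over $\omega = e_1, \ldots, e_5$ yields
$$\chi_x(g) = 5\chi_x(g) \equiv -\sum_{j \in J} 2x(e_j) \equiv 0 \pmod \Z\,.$$
Indeed, $\#J$ is even and all the terms define the same element of $\frac12\Z/\Z$.
\end{proof}

\begin{theo}
\label{formula}
In the situation of Theorem~\ref{main}, let $r$ be the number of Galois orbits of pencils of conics that contain a pair $\{C_i, C'_i\}$.
\begin{enumerate}
\item
If the fields of definition of the ten pencils contain a common quadratic extension of $k$ then $2 \leq r \leq 4$ and
$$\Br_1(U)/\Br_0(U) \cong (\Z/2\Z)^{r-2} \times \Z/4\Z\,.$$
\item
Otherwise, $\Br_1(U)/\Br_0(U) \cong (\Z/2\Z)^{\max(r-1,0)}$.
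\end{enumerate}
\end{theo}

\begin{proof}
By Galois theory and Lemma~\ref{exact}.i), such an extension exists if and only if $c \neq 0$. So ii) is Proposition~\ref{core}.i). If $c \neq 0$ then, by Proposition~\ref{core} and Lemma~\ref{exact}.ii), one has $r \leq 4$ and the $2$-torsion subgroup is of index two and of rank $\max(r-1,0)$. The group is therefore a product of $r - 1 \geq 1$ cyclic factors, one of order four and the others of order two.
\end{proof}

\begin{rems}
\label{disc}
i) If the five degenerate quadrics are Galois conjugate then $r \leq 1$, and hence $\Br_1(U) = \Br_0(U)$.\smallskip

\noindent
ii) The data in Theorem~\ref{formula} are available without computing the lines. Suppose that the $i$-th degenerate quadric has field of definition $k_i$ and rank-four discriminant $\varepsilon_i \in k_i^*/k_i^{*2}$. Then $C_i$ and $C'_i$ have field of definition $k_i(\sqrt{\varepsilon_i})$, cf.\ \cite[\S\S2.3--2.4]{VAV}. Thus, $r$ counts the Galois orbits of degenerate quadrics whose discriminant is a non-square.
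\end{rems}

\section{Examples}
\label{sec_ex}

Surfaces with prescribed discriminants are provided by a known construction using trace forms, cf.\ \cite{Fl} and \cite{Sk}. We include the verification.

\begin{lem}
\label{trace}
Let $A = k[\theta] = k[t]/(f)$, for $f$ a monic separable quintic, and let $\varepsilon \in A^*$ have square norm. Write $\theta_i$ and $\varepsilon_i$ for the images of $\theta$ and $\varepsilon$ under the five $k$-homomorphisms $A \to \kb$. Then the equations
$$\Tr_{A/k}\big(\varepsilon f'(\theta) z^2\big) = \Tr_{A/k}\big(\theta \varepsilon f'(\theta) z^2\big) = 0\,, \qquad z \in A\,,$$
define a del Pezzo surface of degree four. Its $i$-th degenerate quadric has field of definition $k(\theta_i)$ and discriminant $\varepsilon_i$.
\end{lem}

\begin{proof}
Put $\delta_j := \varepsilon_j f'(\theta_j) \neq 0$. Over $\kb$, the equations become $\sum_j \delta_j z_j^2 = \sum_j \theta_j \delta_j z_j^2 = 0$. The $\theta_j$ being distinct, the surface is non-singular, and the degenerate quadrics are $\sum_j (\theta_j - \theta_i) \delta_j z_j^2$. The $i$-th one has field of definition $k(\theta_i)$. Let $\Delta = \prod_j f'(\theta_j)$ be the discriminant of $f$. By Vandermonde's formula, the Gram determinant of the $i$-th form on $1, \theta, \theta^2, \theta^3$ is
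$$\frac{\Delta}{f'(\theta_i)^2} \prod_{j \neq i} (\theta_j - \theta_i)\delta_j = \frac{\Delta^2\, \Nm_{A/k}(\varepsilon)}{f'(\theta_i)^2\, \varepsilon_i}\,,$$
which is $\varepsilon_i$, up to a square in $k(\theta_i)$.
\end{proof}

\begin{ex}
Let $k$ be any number field. Choose distinct prime numbers $p = p_1, p_2, p_3, p_4$, unramified in $k$, with $p \equiv 1 \pmod 4$. Write $p = a^2 + b^2$ and put $l := k(\sqrt{p})$ and $u := p + a\sqrt{p}$. For $(A, \varepsilon)$ as in the table, let $U$ be the complement of a non-singular hyperplane section in the surface of Lemma~\ref{trace}. Then the algebraic part of $\Br(U)$ is as indicated. In particular, every group in \eqref{list} occurs over $k$.
$$
\begin{array}{l|l|c|l}
A & \varepsilon & r & \Br_1(U)/\Br_0(U) \\ \hline
k^5 & (1,1,1,1,1) & 0 & 0 \\
k^5 & (p_1,p_1,1,1,1) & 2 & \Z/2\Z \\
k^5 & (p_1,p_2,p_1p_2,1,1) & 3 & (\Z/2\Z)^2 \\
k^5 & (p_1,p_2,p_3,p_1p_2p_3,1) & 4 & (\Z/2\Z)^3 \\
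k^5 & (p_1,p_2,p_3,p_4,p_1p_2p_3p_4) & 5 & (\Z/2\Z)^4 \\
k \times l \times l & (p,u,1) & 2 & \Z/4\Z \\
k \times l \times l & (p,u,p_2) & 3 & \Z/2\Z \times \Z/4\Z \\
k^3 \times l & (p,p,p,u) & 4 & (\Z/2\Z)^2 \times \Z/4\Z
\end{array}
$$
\end{ex}

\begin{proof}
As $k$ is infinite, $A$ has a generator $\theta$, and Bertini's theorem provides a non-singular hyperplane section. Being ample, the latter is geometrically connected, hence geometrically irreducible.

The $p_i$ are independent in $k^*/k^{*2}$, so $[l:k] = 2$ and $p_2$ is a non-square in $l$. Moreover, $\Nm_{l/k}(u) = pb^2$. This shows that $u$ is a non-square in $l$ and that $\varepsilon$ has square norm in every row. By Remark~\ref{disc}.ii), $r$ is the number of non-square components of $\varepsilon$.

In the last three rows, all ten fields of definition contain $l$. In the first four, one of them is $k$, while in the fifth, $k(\sqrt{p_1})$ and $k(\sqrt{p_2})$ both appear. Theorem~\ref{formula} now gives the last column.
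\end{proof}

\end{document}
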